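\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\scA}{\mathscr A}
\newcommand{\scB}{\mathscr B}
\newcommand{\scP}{\mathscr P}
\newcommand{\Db}{\mathscr Db}
\newcommand{\bp}{\bar\partial}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf\Large Local liftings of Sato hyperfunctions\\ to relative Dolbeault cocycles}
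\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}

Honda, Izawa and Suwa gave an explicit relative Dolbeault representative for a distribution on an open set in $\R^n$. We give one for every hyperfunction on every real analytic manifold of dimension $n\ge2$. It is a single $\bp$-closed form. It can be chosen linearly, and so that its value at $x+iy$ depends only on the hyperfunction in the ball of center $x$ and radius $a|y|$, for any given $a>1$. Thus the map from cocycles to hyperfunctions splits as a morphism of sheaves. For distributions on $\R^n$ the representative is a convolution and has the least possible order of growth. We prove that the conditions $n\ge2$ and $a>1$ are sharp, and that a class of ultradistributions admits a splitting commuting with differentiation exactly when it is non-quasianalytic.
\bigskip

\noindent{\it Mathematics Subject Classification} (2020)\,: Primary 32A45, 46F15; Secondary 32A26, 32C35, 46F05, 46F20.
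\smallskip

\noindent{\it Keywords and phrases}\,: Sato hyperfunction, relative Dolbeault cohomology, Cauchy--Fantappi\`e form, Schwartz distribution, ultradistribution.

\section{Introduction}

In the theory of M.~Sato \cite{Sa}, \cite{SKK}, a hyperfunction on a real analytic manifold $M$ of dimension $n$ is a local cohomology class of the sheaf of holomorphic functions on a complexification $X$. To compute with such a class one needs a representative. N.~Honda, T.~Izawa and T.~Suwa \cite{HIS} showed that one may take a pair $(\tau_1,\tau_{01})$ of $C^\infty$ forms, the first defined near $M$ and the second off $M$. Their Theorem~8.1 writes down such a pair for a distribution $u$ on an open set in $\R^n$\,: one cuts off a representative of the Dirac density, for instance the Bochner--Martinelli one, and convolves it with $u$.

This approach has since been applied to Laplace hyperfunctions by Honda and K.~Umeta \cite{HU}. T.~Nishida \cite{N1}, \cite{N2} has characterized the representatives of $C^\infty$ functions and of distributions, and has constructed the inverse of the embedding of $C^\infty$ functions. Earlier work relating $\bp$-cohomology to boundary values is due to Z.~F.~Ye \cite{Y} and to P.~Cordaro, S.~Gindikin and F.~Treves \cite{CGT}. For the dependence of holomorphic representatives on parameters, see M.~Itano \cite{I} and P.~Doma\'nski and M.~Langenbruch \cite{DL}.

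The formula of \cite{HIS} has two limitations. It applies $u$ to test functions with compact support, so it does not reach general hyperfunctions. Moreover, it is the cohomology class that is shown to depend locally on $u$. The representative spreads out along $M$ as far as the cut-off allows. Our aim is to remove both limitations and to determine how far one can go. Call a linear, support preserving choice of representatives a \emph{local lifting}. We prove the following\,:

\begin{enumerate}
\item[(1)] If $n\ge2$, every hyperfunction $u$ on $M$ has an explicit representative $(0,-\theta)$, made from two fixed kernels and from compactly supported pieces of $u$ (Theorem~\ref{thformula}). The pieces may be chosen so that $u\mapsto\theta$ is a local lifting on all hyperfunctions (Theorem~\ref{thmain}). If $n=1$, there is no local lifting (Proposition~\ref{propone}).

\item[(2)] For any $a>1$ we may arrange that $\theta(x+iy)$ depends only on $u$ in the ball of center $x$ and radius $a|y|$ (Corollary~\ref{corcone}). This is impossible for $a=1$ on $\R^n$, and for $a<1$ on every manifold (Theorem~\ref{thaperture}).

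\item[(3)] For a distribution on an open set in $\R^n$ we have $\theta=u*\kappa$, where $\kappa$ is a homogeneous form supported in the cone $|x|\le a|y|$ (Theorem~\ref{thconv}). A hyperfunction lies in the H\"older--Zygmund class of order $-\nu<0$ if and only if $\theta=O(|y|^{1-n-\nu})$, and no other representative has a smaller exponent (Theorem~\ref{thgrowth}).

\item[(4)] The convolution formula holds for non-quasianalytic ultradistributions. For a quasianalytic class, and in particular for hyperfunctions, no local lifting commutes with differentiation, even if no continuity is required (Theorem~\ref{thqa}). No local lifting on hyperfunctions is continuous (Proposition~\ref{propcont}).
\end{enumerate}

The tools are classical. The first kernel $\omega$ is a Cauchy--Fantappi\`e form, and is the Dolbeault version of the plane wave decomposition of the delta function (cf.~\cite{SKK}). The second kernel $\eta$ comes from Koppelman's homotopy formula (cf.~\cite{R}). Cutting off a cocycle within its class is the device used in \cite[Section~8]{HIS}. The point here is that, for $n\ge 2$, the kernel $\omega(z-t)$ has a primitive $\eta(z-t)$ which is real analytic in $t$ outside a sphere of radius $|y|$. We may therefore cut off $u$ itself, at the scale $|y|$, and the form remains closed. To our knowledge, local liftings have not been constructed before.

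In Section~\ref{secrep} we recall the facts needed from \cite{HIS} and define local liftings. The kernels are introduced in Section~\ref{secker}, and the main theorem is proved in Section~\ref{seclift}. Section~\ref{secdist} treats distributions and ultradistributions. Section~\ref{secopt} contains the obstructions which show that the results are sharp.

\section{Representatives of hyperfunctions}\label{secrep}

Let $M$ be a real analytic manifold of dimension $n$ with a countable basis and let $X$ be its complexification. We fix a real analytic Riemannian metric on $M$, which exists by \cite{Gr}. We denote its distance by $d$, its open balls by $B(x,r)$ and its volume form by $dt$. On $\R^n$ we always use the Euclidean metric.

We take $M$ to be oriented; Remark~\ref{remgeneral} removes this assumption. Following \cite[Convention~1]{HIS}, if $(x_1,\dots,x_n)$ is a positive coordinate system on $M$ and $z_j=x_j+iy_j$, we orient the normal bundle by $(y_1,\dots,y_n)$ and $X$ by $(y_1,\dots,y_n,x_1,\dots,x_n)$. The orientation sheaves are then omitted. The sheaves of hyperfunctions and of distributions are denoted by $\scB$ and $\Db$. Recall that $\scB$ is flabby.

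\paragraph{Cocycles\,:}
Let $U$ be open in $M$ and let $V$ be open in $X$ with $V\cap M=U$. A \emph{cocycle} on $V$ is a pair of $C^\infty$ forms, $\tau_1$ of type $(0,n)$ on $V$ and $\tau_{01}$ of type $(0,n-1)$ on $V\ssm U$, with $\bp\tau_{01}=\tau_1$ on $V\ssm U$. The \emph{coboundaries} are the pairs $(\bp\xi_1,\xi_1-\bp\xi_{01})$. By \cite[Section~6.1]{HIS}, $\scB(U)$ is the quotient of the cocycles by the coboundaries, compatibly with restrictions.

For a $\bp$-closed $(0,n-1)$-form $\theta$ on $V\ssm U$, we write $[\theta]$ for the class of $(0,-\theta)$. If $n\ge2$ and $\theta$ is $\bp$-exact, then $[\theta]=0$. If in addition $V$ is Stein, then $\theta\mapsto[\theta]$ induces an isomorphism $H^{0,n-1}_{\bp}(V\ssm U)\simeq\scB(U)$.

\paragraph{Compact supports\,:}
Let $K\subset U$ be compact. The space $\scB_K$ of hyperfunctions supported in $K$ is described in the same way, with $V\ssm K$ in place of $V\ssm U$. Its inclusion in $\scB(U)$ is given by restricting $\tau_{01}$. By Martineau's theorem, $\scB_K$ is a reflexive Fr\'echet space, the dual of the space $\scA[K]$ of germs of real analytic functions along $K$ (cf.~\cite{M}, \cite{Sc}, \cite[Section~6.2]{HIS}). If $w\in\scB_K$ is the class of $(\tau_1,\tau_{01})$, the pairing is
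\begin{equation}\label{pairing}
\la w,f\ra=\int_R\tau_1\wedge\phi-\int_{\partial R}\tau_{01}\wedge\phi .
\end{equation}
Here $\phi$ is the holomorphic $n$-form extending $f\,dt$, and $R$ is a compact neighborhood of $K$ with smooth boundary, contained in $V$ and in the domain of $\phi$.

The embedding $\Db\hookrightarrow\scB$ is the unique sheaf morphism that sends a compactly supported distribution to its restriction to real analytic functions. It is the one expressed by \cite[Theorem~8.1]{HIS}.

Let $z\mapsto w_z$ be a $C^\infty$ map to $\scB_K$ and let $k(z,t)$ be real analytic near $\{z_0\}\times K$. For $z$ near $z_0$, the function $k(z,\cdot)$ extends to a fixed complex neighborhood of $K$, as a bounded holomorphic function depending smoothly on $z$. Hence $\la w_z,k(z,\cdot)\ra$ is $C^\infty$ and is differentiated by the Leibniz rule. If $k$ is a form in $z$, the pairing is taken coefficientwise.

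\begin{definition}
Let $F$ be a linear subspace of $\scB(M)$. A \emph{local lifting} on $F$ is a linear map $L$ from $F$ to the space of germs of cocycles along $M$ such that
\begin{enumerate}
\item[(1)] $Lu$ represents $u$,
\item[(2)] $Lu$ vanishes on a neighborhood in $X$ of each point of $M\ssm\Supp u$.
\end{enumerate}
\end{definition}

By flabbiness, a local lifting on $\scB(M)$ is the same thing as a $\C$-linear sheaf morphism that is right inverse to the map from germs of cocycles to $\scB$.

\section{Two kernels}\label{secker}

In this section and the next two we assume $n\ge2$.

\subsection{Kernels on $\C^n$}

We write $z\cdot z'=\sum z_jz'_j$, $z^2=z\cdot z$ and $dz=dz_1\wedge\dots\wedge dz_n$. For $\C^n$-valued forms $\alpha_1,\dots,\alpha_n$ we set
\[
\det(\alpha_1,\dots,\alpha_n)=\sum_\pi\operatorname{sgn}(\pi)\,\alpha_{1,\pi(1)}\wedge\dots\wedge\alpha_{n,\pi(n)},
\]
and $\alpha^{[k]}$ stands for $\alpha$ repeated $k$ times. The determinant is symmetric in adjacent entries of degree one. It vanishes if two entries are multiples, by scalar forms, of the same vector valued function. It also vanishes at $z\ne0$ if $z\cdot\alpha_k=0$ for all $k$.

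A \emph{Leray section} is a $C^\infty$ map $s$ from an open set in $\C^n$ to $\C^n$ with $s\cdot z=1$. We set
\[
\Phi(s)=c\,\det\bigl(s,(\bp s)^{[n-1]}\bigr),\qquad c=(-2\pi i)^{-n}.
\]
Let $R$ be a compact neighborhood of $0$ with smooth boundary, $s$ a Leray section near $\partial R$ and $h$ a function holomorphic near $R$. The Cauchy--Fantappi\`e formula \cite[Ch.~IV]{R} reads, with our orientation,
\begin{equation}\label{CF}
\int_{\partial R}h\,\Phi(s)\wedge dz=h(0).
\end{equation}
For $s=\bar z/|z|^2$, the form $\Phi(s)$ is the signed Bochner--Martinelli form by which the delta function is defined in \cite[Section~6.2]{HIS}.

We use two Leray sections\,:
\[
s_0=\frac z{z^2}\quad\text{on }\{z^2\ne0\},\qquad s_1=\frac y{y\cdot z}\quad\text{on }\C^n\ssm\R^n .
\]
The first is holomorphic. The second is defined because $\operatorname{Im}(y\cdot z)=|y|^2$. Set
\[
\omega=\Phi(s_1),\qquad\eta=c\,\det\bigl(s_0,s_1,(\bp s_1)^{[n-2]}\bigr).
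\]
Since $\bp y=\frac i2d\bar z$, we have
\begin{equation}\label{explicit}
\omega=c\Bigl(\frac i2\Bigr)^{n-1}\frac{\det(y,(d\bar z)^{[n-1]})}{(y\cdot z)^n},\qquad
\eta=c\Bigl(\frac i2\Bigr)^{n-2}\frac{\det(z,y,(d\bar z)^{[n-2]})}{z^2\,(y\cdot z)^{n-1}} .
\end{equation}
Both forms are real analytic on their domains and invariant under $SO(n)$.

\begin{lemma}\label{lemker}
{\bf 1.} We have $\bp\omega=0$ on $\C^n\ssm\R^n$, and $\bp\eta=\omega$ wherever $\eta$ is defined.

\noindent{\bf 2.} Let $\sigma$ be a $C^\infty$ function on an open set in $\C^n\ssm\{0\}$, equal to $0$ near $\R^n$ and to $1$ near $\{z^2=0\}$. Then $s=(1-\sigma)s_0+\sigma s_1$ is a Leray section on that set, and
\[
\Phi(s)=\sigma^{n-1}\omega+\bp(\sigma^{n-1})\wedge\eta .
\]
\end{lemma}

\begin{proof}
We have $z\cdot\bp s_1=0$ and $z\cdot(s_0-s_1)=0$. Hence
\begin{equation}\label{vanish}
\det\bigl((\bp s_1)^{[n]}\bigr)=0,\qquad\det\bigl(s_0-s_1,(\bp s_1)^{[n-1]}\bigr)=0 .
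\end{equation}
As $\bp s_0=0$, this gives the first statement.

The second is clear where $\sigma$ is locally $0$ or locally $1$. Elsewhere both sections are defined and $\bp s=\sigma\bp s_1+\bp\sigma\,(s_1-s_0)$. Thus
\[
\Phi(s)=c\,\sigma^{n-1}\det\bigl(s,(\bp s_1)^{[n-1]}\bigr)+c\,(n-1)\sigma^{n-2}\,\bp\sigma\wedge\det\bigl(s,s_1-s_0,(\bp s_1)^{[n-2]}\bigr).
\]
By \eqref{vanish} we may replace $s$ with $s_1$ in the first determinant. Since $s=s_0+\sigma(s_1-s_0)$, we may replace $(s,s_1-s_0)$ with $(s_0,s_1)$ in the second.
\end{proof}

\subsection{Kernels on a manifold}\label{ssman}

The exponential map extends holomorphically to small complex tangent vectors. A point $z$ of a tubular neighborhood of $M$ in $X$ is uniquely written as $z=\exp_x(iy)$ with $x\in M$ and $y\in T_xM$ small. We regard $x$ and $r=|y|$ as functions of $z$. For $S\subset X\times M$ we set $S_z=\{\,t\mid(z,t)\in S\,\}$.

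On a sufficiently small open neighborhood $N$ of the diagonal in $X\times M$, the vector
\[
\zeta(z,t)=\exp_t^{-1}(z)\in T_tM\otimes\C
\]
is real analytic in $(z,t)$. For each $t$, the map $\zeta(\cdot,t)$ is a holomorphic chart, and $\zeta(z,t)$ is real if and only if $z\in M$. We identify $T_tM\otimes\C$ with $\C^n$ by a positive orthonormal frame and pull back $\omega$, $\eta$ and $z^2$ by this chart. The results, denoted by $\omega(z,t)$, $\eta(z,t)$ and $Q(z,t)$, do not depend on the frame and are real analytic in $(z,t)$. The form $\omega(z,t)$ is defined for $z\notin M$, and $\eta(z,t)$ if in addition $Q(z,t)\ne0$. From now on $\bp$ acts on $z$.

In local coordinates, $\zeta=z-t+O(|z-t|^2)$ and $z=x+iy+O(|y|^2)$. It follows that, locally uniformly near the diagonal,
\begin{equation}\label{expansion}
\re Q(z,t)=d(x,t)^2-r^2+O\bigl((d(x,t)+r)^3\bigr).
\end{equation}
We shrink $N$ so that $x$ and $r$ are defined on it and $Q=0$ implies $d(x,t)\le2r$. We then choose an open neighborhood $V$ of $M$ such that, for $z\in V$, the closed ball of center $x$ and radius $3r$ is compact and contained in $N_z$. Set
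\[
\Sigma=\{\,(z,t)\in N\mid z\in V\ssm M,\ Q(z,t)=0\,\}.
\]
The projection $\Sigma\to V\ssm M$ is proper. By \eqref{expansion}, for any given $a>1$ we may shrink $V$ so that
\begin{equation}\label{sigmaball}
\Sigma_z\subset B(x,ar)\qquad\text{for }z\in V\ssm M .
\end{equation}

\begin{example}
For $M=\R^n$ we take $N=\C^n\times\R^n$ and $V=\C^n$, and no shrinking is needed. Here $\zeta=z-t$, and $\Sigma_z$ is the $(n-2)$-sphere $\{\,t\mid|x-t|=|y|,\ (x-t)\cdot y=0\,\}$.
\end{example}

\begin{proposition}\label{propcpt}
Let $W$ be an open set in $X$ with $W\times(W\cap M)\subset N$, and let $w$ be a hyperfunction with compact support $K\subset W\cap M$. Then $\la w,\omega\ra$ is $\bp$-closed on $W\ssm M$, and $[\la w,\omega\ra]=w$ on $W\cap M$.
\end{proposition}

\begin{proof}
Closedness follows from Lemma~\ref{lemker}. The set
\[
Z=\{\,z\in W\ssm K\mid Q(z,t)=0\text{ for some }t\in K\,\}
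\]
is closed in $W\ssm K$. It does not meet $M$, because $\zeta$ is real and non-zero for $z\in M$, $z\ne t$. Take a $C^\infty$ function $\sigma$ on $W\ssm K$ equal to $1$ near $Z$ and to $0$ near $M\ssm K$, and set
\[
k(z,t)=\sigma(z)^{n-1}\omega(z,t)+\bp(\sigma^{n-1})\wedge\eta(z,t).
\]
For $z$ in a compact subset of $W\ssm K$, this $\bp$-closed form is $C^\infty$ in $z$ and holomorphic in $t$ on a fixed complex neighborhood of $K$. Thus $\theta=\la w,k\ra$ is $\bp$-closed on $W\ssm K$, and $(0,-\theta)$ defines an element $w'\in\scB_K$. On $W\ssm M$ we have
\[
\la w,\omega\ra-\theta=\bp\bigl((1-\sigma^{n-1})\la w,\eta\ra\bigr),
\]
where the form in parentheses is extended by zero across $Z$. Hence $[\la w,\omega\ra]=w'$.

Let $f\in\scA[K]$, and take $\phi$ and $R\subset W$ as in \eqref{pairing}. For real $t$ close to $K$, Lemma~\ref{lemker} shows that, near $\partial R$, $k(\cdot,t)$ is the form $\Phi(s)$ of a Leray section in the chart $\zeta(\cdot,t)$. In this chart $\phi=h\,d\zeta$ with $h(0)=f(t)$. So \eqref{CF} gives $\int_{\partial R}k(\cdot,t)\wedge\phi=f(t)$. Therefore
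\[
\la w',f\ra=\int_{\partial R}\la w,k\ra\wedge\phi=\Bigl\la w,\int_{\partial R}k\wedge\phi\Bigr\ra=\la w,f\ra ,
\]
and $w'=w$.
\end{proof}

\section{Local liftings of hyperfunctions}\label{seclift}

Let $\Omega$ be an open set with $\Sigma\subset\Omega\subset N\cap((V\ssm M)\times M)$. Take a $C^\infty$ function $\chi$ on $(V\ssm M)\times M$ that is equal to $1$ near $\Sigma$ and whose support is contained in $\Omega$ and proper over $V\ssm M$. Such a function exists because $\Sigma$ is proper over $V\ssm M$. Set
\begin{equation}\label{kappa}
\kappa=\chi\,\omega+\bp\chi\wedge\eta .
\end{equation}
This kernel is $C^\infty$ on $(V\ssm M)\times M$, since $\bp\chi$ vanishes near the singular set $\Sigma$ of $\eta$.

\begin{theorem}\label{thmain}
Let $n\ge2$. There is a linear map $\Theta$ from $\scB(M)$ to the space of $\bp$-closed $(0,n-1)$-forms on $V\ssm M$ with the following properties, for all $u\in\scB(M)$ and $z_0\in V\ssm M$\,{\rm :}
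\begin{enumerate}
\item[{\rm(1)}] $[\Theta u]=u$.
\item[{\rm(2)}] If $u$ is a distribution on $\Omega_{z_0}$, then $\Theta u=\la u,\kappa(z,\cdot)\ra$ for $z$ near $z_0$. In particular, if $u$ vanishes on $\Omega_{z_0}$, then $\Theta u$ vanishes near $z_0$.
\end{enumerate}
\end{theorem}

Note that $\Omega$ may be as thin as we like. On $\R^n$, the value $\Theta u(z)$ can thus be made to depend only on $u$ near an $(n-2)$-sphere. We first give a formula for an individual hyperfunction and then show how to make it linear.

\subsection{Truncations}

\begin{definition}\label{deftrunc}
Let $u\in\scB(M)$ and let $D$ be open in $V\ssm M$. A \emph{truncation} of $u$ over $D$ is a family $v=(v_z)_{z\in D}$ of hyperfunctions which, near each $z_0\in D$, has the form $v_z=w+w'_z$, where
\begin{enumerate}
\item[(1)] $w$ has compact support in $N_{z_0}$ and coincides with $u$ near $\Sigma_{z_0}$,
\item[(2)] $z\mapsto w'_z$ is a $C^\infty$ map to $\scB_K$ for some compact set $K\subset N_{z_0}\ssm\Sigma_{z_0}$.
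\end{enumerate}
\end{definition}

The derivatives $\partial v/\partial\bar z_j=\partial w'/\partial\bar z_j$ do not depend on the decomposition. They are supported away from $\Sigma_z$, so they may be paired with $\eta$. We write
\[
\la\bp v,\eta\ra=\sum_jd\bar z_j\wedge\Bigl\la\frac{\partial v}{\partial\bar z_j},\eta\Bigr\ra .
\]

\begin{theorem}\label{thformula}
Let $v$ be a truncation of $u\in\scB(M)$ over $V\ssm M$. Then
\begin{equation}\label{formula}
\theta_v=\la v,\omega\ra+\la\bp v,\eta\ra
\end{equation}
is a $\bp$-closed form on $V\ssm M$, and $[\theta_v]=u$.
\end{theorem}

\begin{proof}
In the notation of Definition~\ref{deftrunc}, the Leibniz rule and $\bp\eta=\omega$ give, locally,
\[
\theta_v=\la w,\omega\ra+\bp\la w',\eta\ra .
\]
Hence $\theta_v$ is $C^\infty$ and $\bp$-closed.

Since $\scB$ is a sheaf, it suffices to prove $[\theta_v]=u$ near a given point $p\in M$. Take a neighborhood $W\subset V$ of $p$ as in Proposition~\ref{propcpt}. By flabbiness there is a hyperfunction $w_0$ with compact support in $W\cap M$ that coincides with $u$ on an open neighborhood $U$ of $p$. As $d(x,t)\le2r$ on $\Sigma$, there is an open neighborhood $W'\subset W$ of $p$ such that $W'\cap M\subset U$ and $\Sigma_z\subset U$ for $z\in W'\ssm M$.

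Near any $z_0\in W'\ssm M$, the family $v_z-w_0=(w-w_0)+w'_z$ is $C^\infty$ with values in $\scB_{K'}$ for a compact set $K'\subset N_{z_0}\ssm\Sigma_{z_0}$. Indeed, both $w$ and $w_0$ coincide with $u$ near $\Sigma_{z_0}$. Therefore $\la v-w_0,\eta\ra$ is a $C^\infty$ form on the whole of $W'\ssm M$, and there
\[
\theta_v=\la w_0,\omega\ra+\bp\la v-w_0,\eta\ra .
\]
By Proposition~\ref{propcpt}, $[\theta_v]=w_0=u$ on $W'\cap M$.
\end{proof}

\begin{lemma}\label{lemglue}
Let $\{\rho_j\}$ be a locally finite $C^\infty$ partition of unity on $V\ssm M$, with $\Supp\rho_j$ contained in an open set $W_j$. If $v^j$ is a truncation of $u$ over $W_j$ for each $j$, then $\sum_j\rho_jv^j$ is a truncation of $u$ over $V\ssm M$.
\end{lemma}

\begin{proof}
Let $J$ be the finite set of $j$ with $z_0\in\Supp\rho_j$. For $j\in J$ write $v^j=w^j+w'^{\,j}$ near $z_0$, and fix $k\in J$. Near $z_0$ we have
\[
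\sum_j\rho_jv^j=w^k+\sum_{j\in J}\rho_j\,(w^j-w^k+w'^{\,j}),
\]
and each $w^j-w^k$ vanishes near $\Sigma_{z_0}$.
\end{proof}

\begin{example}
Choose $W_j$ and relatively compact open sets $B_j\subset M$ with $\Sigma_z\subset B_j$ and $\overline{B_j}\subset N_z$ for $z\in W_j$. Let $u_j$ be any hyperfunction supported in $\overline{B_j}$ and equal to $u$ on $B_j$. The constant family $u_j$ is a truncation over $W_j$. So an arbitrary hyperfunction $u$ is represented by $(0,-\theta)$, with the locally finite sum
\[
\theta=\sum_j\rho_j\la u_j,\omega\ra+\sum_{j,k}\rho_k\,\bp\rho_j\wedge\la u_j-u_k,\eta\ra .
\]
\end{example}

\subsection{Construction of the lifting}

\begin{proof}[Proof of Theorem~\ref{thmain}]
Set $S=\Supp\chi$. By properness, we may cover $V\ssm M$ by open sets $W_j$ and find relatively compact open sets $B_j\subset M$ such that
\[
S_z\subset B_j\subset\overline{B_j}\subset\Omega_z\qquad\text{for }z\in W_j .
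\]
Take a partition of unity $\{\rho_j\}$ as in Lemma~\ref{lemglue}. For each $j$, choose a linear complement $C_j$ of $\Db(B_j)$ in $\scB(B_j)$. The restriction $\scB_{\overline{B_j}}\to\scB(B_j)$ is surjective by flabbiness. Hence there is a linear map $E_j:C_j\to\scB_{\overline{B_j}}$ with $(E_jg)|_{B_j}=g$ for $g\in C_j$.

Given $u$, write $u|_{B_j}=u'_j+u''_j$ with $u'_j\in\Db(B_j)$ and $u''_j\in C_j$, and set
\[
v^j_z=\chi(z,\cdot)\,u'_j+E_ju''_j\qquad\text{for }z\in W_j .
\]
This is a truncation of $u$ over $W_j$. Indeed, $w=v^j_{z_0}$ coincides with $u$ near $\Sigma_{z_0}$. For $z$ near $z_0$, the difference $v^j_z-w=(\chi(z,\cdot)-\chi(z_0,\cdot))\,u'_j$ is a $C^\infty$ family supported in a fixed compact subset of $B_j\ssm\Sigma_{z_0}$.

Set $v=\sum\rho_jv^j$ and $\Theta u=\theta_v$. The map $\Theta$ is linear, and (1) follows from Lemma~\ref{lemglue} and Theorem~\ref{thformula}. If $u$ is a distribution on $\Omega_{z_0}$, then $u''_j=0$ whenever $z_0\in\Supp\rho_j$. Thus $v_z=\chi(z,\cdot)\,u$ near $z_0$, and \eqref{formula} becomes $\la u,\kappa\ra$. This proves (2).
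\end{proof}

For an open set $U\subset M$ and $a>1$, we set
\[
T_a(U)=\{\,z\in V\mid a\,r<d(x,M\ssm U)\,\}.
\]
This is an open set in $X$ with $T_a(U)\cap M=U$.

\begin{corollary}\label{corcone}
Let $n\ge2$ and $a>1$, and take $V$ so that \eqref{sigmaball} holds. Then $\Theta$ may be chosen so that
\begin{equation}\label{cone}
\Supp\Theta u\subset\{\,z\in V\ssm M\mid d(x,\Supp u)\le a\,r\,\}\qquad\text{for all }u\in\scB(M).
\end{equation}
In particular, $u\mapsto(0,-\Theta u)$ is a local lifting on $\scB(M)$. It induces linear maps $\Theta_U$ from $\scB(U)$ to the $\bp$-closed forms on $T_a(U)\ssm U$, which commute with restrictions and satisfy $[\Theta_Uu]=u$. For $u\in\Db(U)$ we have $\Theta_Uu=\la u,\kappa\ra$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thmain} with $\Omega=\{\,(z,t)\in N\mid z\in V\ssm M,\ d(x,t)<ar\,\}$. This gives \eqref{cone}. For $u\in\scB(U)$, take an extension $\tilde u\in\scB(M)$ and restrict $\Theta\tilde u$ to $T_a(U)\ssm U$. By \eqref{cone} the result does not depend on $\tilde u$. The last statement follows from Theorem~\ref{thmain}\,(2), since $\Omega_z\subset U$ for $z\in T_a(U)\ssm U$.
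\end{proof}

\begin{remark}\label{remgeneral}
{\bf 1.} Reversing the orientation of $M$ changes the signs of $\omega$, of $\eta$ and of the generator of $or_{M/X}$. It does not change the pairing $\la w,f\ra$, if $dt$ is read as the Riemannian density. So on a non-orientable $M$ the same formulas define forms with values in $or_{M/X}$, extended to the tubular neighborhood, and the proofs are unchanged.

\noindent{\bf 2.} The results also hold for $p$-hyperforms. Write $w=\sum w_Ie^I$ in an orthonormal coframe and replace $\la w,\omega\ra$ with $\sum\la w_I,\omega\wedge d\zeta_I\ra$, and similarly for $\eta$. These expressions do not depend on the coframe. The only change in the proofs is in Proposition~\ref{propcpt}, where $\phi$ becomes an $(n-p)$-form and \eqref{CF} yields the value of $(e^I\wedge\phi)/dt$ at $t$.

\noindent{\bf 3.} To obtain a representative on a prescribed complex neighborhood of $U$, as in \cite[Theorem~8.1]{HIS}, take a function $\rho$ on it that is $1$ near $U$ and supported in $T_a(U)$. Then use $(-\bp\rho\wedge\Theta_Uu,\,-\rho\,\Theta_Uu)$.
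\end{remark}

\section{Embedding of distributions and ultradistributions}\label{secdist}

In this section $M=\R^n$ and $V=\C^n$. Fix $a>1$ and a function $\chi_0\in C_c^\infty(\{|x|<a\})$ equal to $1$ near the unit sphere. We take $\chi(z,t)=\chi_0((x-t)/|y|)$. The kernel \eqref{kappa} is then $\kappa(z-t)$, where
\[
\kappa(z)=\chi_0(x/|y|)\,\omega+\bp\bigl(\chi_0(x/|y|)\bigr)\wedge\eta
\]
with $\omega$ and $\eta$ as in \eqref{explicit}. Extended by zero, $\kappa$ is a $C^\infty$ $\bp$-closed form on $\C^n\ssm\{0\}$ supported in $\{|x|\le a|y|\}$. Its coefficients are positively homogeneous of degree $1-2n$. We let $\partial/\partial x_j$ act on forms through their coefficients.

\subsection{The convolution formula}

By a \emph{weight sequence} we mean a sequence $A=(A_k)$ with $1=A_0\le A_1\le\cdots$ such that, for some $C$,
\[
A_k^2\le A_{k-1}A_{k+1},\qquad A_{k+1}\le C^{k+1}A_k,\qquad k!\le C^{k+1}A_k .
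\]
A function is of class $\{A\}$ if locally $|\partial^\alpha f|\le C'h^{|\alpha|}A_{|\alpha|}$ for some $C'$ and $h$. The Denjoy--Carleman theorem says that there are non-zero functions of this class with compact support if and only if
\begin{equation}\label{nqa}
\sum_kA_{k-1}/A_k<\infty
\end{equation}
(cf.~\cite[Section~1.3]{H1}). In this non-quasianalytic case there are cut-off functions of class $\{A\}$, and the Roumieu ultradistributions of class $\{A\}$ are embedded in $\scB$ in the same way as distributions \cite{K}.

\begin{theorem}\label{thconv}
Let $n\ge2$ and let $u$ be a distribution on an open set $U\subset\R^n$. Then
\[
(u*\kappa)(z)=\int_U\kappa(z-t)\,u(t)\,dt
\]
is a $\bp$-closed form on $T_a(U)\ssm U$, and $(0,-u*\kappa)$ represents $u$. The map $u\mapsto u*\kappa$ commutes with restrictions, with real translations and with each $\partial/\partial x_j$.

If $A$ satisfies \eqref{nqa} and $\chi_0$ is of class $\{A\}$, the same holds for ultradistributions of class $\{A\}$.
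\end{theorem}

\begin{proof}
For distributions this is Corollary~\ref{corcone}, together with the usual properties of convolution.

For ultradistributions, the claim is local on $U$, so we may multiply $u$ by a cut-off function and assume $U=\R^n$. The class $\{A\}$ is stable under differentiation, affine changes of variables and multiplication by real analytic functions. Hence $z\mapsto\chi_0((x-\cdot)/|y|)$ is a $C^\infty$ family of test functions of class $\{A\}$. As in the proof of Theorem~\ref{thmain}, $v_z=\chi(z,\cdot)\,u$ is then a truncation of $u$, and $\theta_v=u*\kappa$. Now apply Theorem~\ref{thformula}.
\end{proof}

For distributions, this may be viewed as the formula of \cite[Theorem~8.1]{HIS} for a representative of the Dirac density so concentrated that no cut-off is needed. On $\R^n$ the integral converges for every $u$, whatever its growth at infinity.

\subsection{Order of growth}

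For $\nu>0$, let $\mathscr C^{-\nu}(U)$ be the local H\"older--Zygmund class. It consists of the distributions $u$ such that, for each compact $K\subset U$, there are $C$ and $l$ with
\begin{equation}\label{zyg}
|\la u,\varphi_{p,\lambda}\ra|\le C\lambda^{-\nu}\|\varphi\|_{C^l},\qquad\varphi_{p,\lambda}(t)=\lambda^{-n}\varphi\bigl((t-p)/\lambda\bigr),
\end{equation}
for $p\in K$, small $\lambda>0$ and $\varphi\in C^\infty$ supported in the unit ball. Every distribution lies locally in one of these classes. The next theorem is a quantitative statement in the direction of the characterizations in \cite{N2}. We need it to show that $\Theta$ is optimal among all representatives.

\begin{theorem}\label{thgrowth}
Let $n\ge2$, $\nu>0$ and $u\in\scB(U)$. The following conditions are equivalent\,{\rm :}
\begin{enumerate}
\item[{\rm(a)}] $u\in\mathscr C^{-\nu}(U)$.
\item[{\rm(b)}] $\Theta_Uu=O(|y|^{1-n-\nu})$ near each point of $U$.
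\item[{\rm(c)}] Near each point of $U$, $u$ has a representative with $\tau_{01}=O(|y|^{1-n-\nu})$.
\end{enumerate}
\end{theorem}

\begin{proof}
By homogeneity, each coefficient of $\kappa(z-\cdot)$ is $|y|^{1-n}\varphi_{x,a|y|}$, where $\varphi$ depends on $y/|y|$ and stays in a bounded set of test functions on the unit ball. So (a) implies (b). Clearly (b) implies (c).

Assume (c). Locally $\tau_1=\bp g$ with $g$ smooth, and we subtract the coboundary $(\bp g,g)$. After a translation and a dilation, we may thus assume that $u=[\theta]$ on $\{|x|<4\}$, where $\theta$ is $\bp$-closed on $W\ssm\R^n$, $W=\{|x|<4,\,|y|<4\}$, and $|\theta|\le C|y|^{1-n-\nu}$. We shall prove (a) on $\{|x|<2\}$.

\emph{Step 1.} We construct a distribution from $\theta$ by the method of almost analytic extensions (cf.~\cite[Section~3.1]{H1}). Fix an integer $m>\nu$. For $F\in C_c^\infty(W)$ with $\bp F=O(|y|^m)$, Stokes' formula gives
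\[
I(F):=-\int_{W\ssm\R^n}\bp F\wedge\theta\wedge dz=\lim_{\varepsilon\to0}\int_{\partial\{|y|\le\varepsilon\}}F\,\theta\wedge dz ,
\]
and the first integral converges absolutely. The second expression shows that $I(F)=0$ if $F=O(|y|^{m+1})$.

Take $\mu\in C_c^\infty(\{|y|<1\})$ equal to $1$ near $0$, and set $\mu_\varepsilon=\mu(y/\varepsilon)$ for $0<\varepsilon\le1$. For $\varphi\in C_c^\infty(\{|x|<4\})$ set
\[
\tilde\varphi(z)=\sum_{|\alpha|\le m}\partial^\alpha\varphi(x)\frac{(iy)^\alpha}{\alpha!},\qquad\la u',\varphi\ra=I(\mu_\varepsilon\tilde\varphi).
\]
We have $\bp\tilde\varphi=O(|y|^m)$, so this defines a distribution $u'$, which does not depend on $\varepsilon$. For the test function $\varphi_{p,\lambda}$ with $|p|\le2$ and $\lambda\le1$, take $\varepsilon=\lambda$. The corresponding $F$ is supported in $\{|x-p|\le\lambda,\,|y|\le\lambda\}$ and satisfies
\[
|\bp F|\le C\|\varphi\|_{C^{m+1}}\lambda^{-n-1}(|y|/\lambda)^m .
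\]
Hence
\[
|\la u',\varphi_{p,\lambda}\ra|\le C\|\varphi\|_{C^{m+1}}\lambda^{-m-1}\int_0^\lambda r^{m-\nu}\,dr\le C'\|\varphi\|_{C^{m+1}}\lambda^{-\nu},
\]
which is \eqref{zyg}.

\emph{Step 2.} We show that $u=u'$ on $\{|x|<2\}$. Let $K=\{\,x\in\R^n\mid|x|\le3\,\}$ and take $w\in\scB_K$ equal to $u$ on $\{|x|<3\}$. Since $\C^n$ is Stein, $w$ is represented by $(0,-\theta_w)$ with $\theta_w$ $\bp$-closed on $\C^n\ssm K$. The set $W'=\{|x|<3,\,|y|<3\}$ is also Stein, so $\theta-\theta_w=\bp\xi$ on $W'\ssm\R^n$ for some $\xi$. Adding $\bp(\psi\xi)$ to $\theta_w$, with a suitable $\psi\in C_c^\infty(W')$, we may assume that $\theta_w=\theta$ for $|x|\le2$, $0<|y|\le2$.

Take $\rho\in C_c^\infty(\{|x|<4\})$ equal to $1$ near $K$, and let $h$ be an entire function. Since $\widetilde{\rho h}-\tilde\rho\,h=O(|y|^{m+1})$, we have $\la\rho u',h\ra=I(\mu_\varepsilon\tilde\rho\,h)$. Since $\mu_\varepsilon\tilde\rho=1$ near $K$ in $\C^n$, \eqref{pairing} and Stokes' formula give the same expression for $\la w,h\ra$, with $\theta_w$ in place of $\theta$. Therefore
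\[
\la w-\rho u',h\ra=-\int h\,\bp(\mu_\varepsilon\tilde\rho)\wedge(\theta_w-\theta)\wedge dz .
\]
For every $\varepsilon$, the right hand side is bounded by $C_\varepsilon\sup\{\,|h(z)|\mid2\le|x|\le4,\ |y|\le\varepsilon\,\}$. This means that $w-\rho u'$ is supported in $\{2\le|x|\le4\}$ (cf.~\cite[Section~9.1]{H1}). Thus $u=w=u'$ on $\{|x|<2\}$.
\end{proof}

\section{Obstructions}\label{secopt}

In this section we consider arbitrary cocycles and do not assume $\tau_1=0$. Note that if $\tau_{01}$ vanishes on $W\ssm M$ for an open set $W$, then $\tau_1$ vanishes on $W$ by continuity.

\subsection{The dimension and the size of the cone}

\begin{proposition}\label{propone}
If $n=1$, there is no local lifting on any space containing a delta function.
\end{proposition}

\begin{proof}
The question is local. The delta function on $\R$ is represented by $(0,1/(2\pi iz))$. Hence every representative has $\tau_{01}=1/(2\pi iz)+g$, with $g$ smooth near $0$ in $\C$. If $\tau_{01}$ vanished near $\R\ssm\{0\}$, we would have $g(x)=-1/(2\pi ix)$ for small real $x\ne0$. This is impossible, as $g$ is bounded near $0$.
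\end{proof}

\begin{theorem}\label{thaperture}
Let $n\ge2$ and $p\in M$. No representative of $\delta_p$ on a neighborhood of $p$ has $\tau_{01}=0$ on $\{\re Q(\cdot,p)>0\}$. Consequently, the estimate \eqref{cone} cannot hold for any choice of representatives if $a<1$, or if $a=1$ and $M=\R^n$.
\end{theorem}

\begin{proof}
Suppose there is such a representative, and work in the chart $\zeta=\zeta(\cdot,p)$. The open set $\{\re\zeta^2>0\}$ contains $M\ssm\{p\}$, and both forms vanish on it. So $\tau_{01}$ extends by zero to a smooth form off $p$, and the pair defines an element of $\scB_{\{p\}}$, which must be $\delta_p$. By \eqref{pairing}, for a small ball $R$ and every $\lambda>0$,
\[
1=\int_Re^{\lambda\zeta^2}\tau_1\wedge d\zeta-\int_{\partial R}e^{\lambda\zeta^2}\tau_{01}\wedge d\zeta .
\]
By continuity, both forms vanish on $\{\re\zeta^2\ge0\}\ssm\{p\}$. By dominated convergence, the right hand side tends to $0$ as $\lambda\to\infty$. This is a contradiction.

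On $\R^n$ we have $\re Q(z,0)=|x|^2-|y|^2$, which rules out $a\le1$. On any $M$, if $a<1$, then \eqref{expansion} shows that $d(x,p)\le ar$ implies $\re Q(z,p)\le0$ for $z$ near $p$.
\end{proof}

\begin{remark}
The value $a=1$ itself can occur on a curved manifold. On the unit sphere we have $z=x\cosh r+ie\sinh r$ with $e$ a unit tangent vector, and $Q=0$ implies $z\cdot t=1$. Thus $\cos d(x,t)=1/\cosh r$ on $\Sigma$, which gives $d(x,t)<r$ for small $r>0$. So Theorem~\ref{thmain} applies with $\Omega=\{d(x,t)<r\}$.
\end{remark}

\subsection{Quasianalytic classes}

Let $M=\R^n$ and $\partial_1=\partial/\partial x_1$. For a weight sequence $A$, let $\scP_A$ be the Fr\'echet space of entire functions $P(\lambda)=\sum c_k\lambda^k$ such that
\[
\|P\|_h=\sum_k|c_k|\,h^kA_k<\infty\qquad\text{for all }h\ge1 .
\]
For $P\in\scP_A$, the series $P(\partial_1)\delta$ is a continuous functional on the functions of class $\{A\}$, and defines a hyperfunction supported at $0$. It is thus a Roumieu ultradistribution of class $\{A\}$. For this notion in the quasianalytic case see \cite{H2}; the sequence $A_k=k!$ gives the hyperfunctions.

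\begin{theorem}\label{thqa}
Let $F\subset\scB(\R^n)$ be a subspace that is stable under $\partial_1$ and contains $P(\partial_1)\delta$ for all $P\in\scP_A$. If $F$ admits a local lifting $L$ commuting with $\partial_1$, then \eqref{nqa} holds.
\end{theorem}

\begin{proof}
For $P\in\scP_A$, consider the second component of $L(P(\partial_1)\delta)$. For small $y\ne0$, it is defined at $x+iy$ for $|x|\le2$, and it vanishes for $1\le|x|\le2$. Its coefficients, extended by zero in $x$, form a vector valued function $f^P_y\in C_c^\infty(\R^n)$. We write $f_y$ for the function that corresponds to $P=1$. Since $L\delta$ is not zero near $0$, there is a sequence $y_m\to0$, $y_m\ne0$, with $f_{y_m}\ne0$.

Fix $P$. For $\xi_1\in\R$, write $P(\lambda)-P(i\xi_1)=(\lambda-i\xi_1)P_1(\lambda)$. Since $A_k$ is non-decreasing,
\[
\|P_1\|_h\le\sum_kk\,|c_k|\max(h,|\xi_1|)^kA_k<\infty ,
\]
so that $P_1\in\scP_A$. As $L$ is linear and commutes with $\partial_1$, there is $\varepsilon(\xi_1)>0$ such that
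\[
f^P_y-P(i\xi_1)f_y=(\partial_1-i\xi_1)f^{P_1}_y\qquad\text{for }0<|y|<\varepsilon(\xi_1).
\]
Taking the Fourier transform at $\xi=(\xi_1,\xi')$, we obtain
\begin{equation}\label{multiplier}
\widehat{f^P_y}(\xi)=P(i\xi_1)\,\widehat{f_y}(\xi).
\end{equation}
For some $\varepsilon>0$, the inequality $\varepsilon(\xi_1)>\varepsilon$ holds for uncountably many $\xi_1$. Both sides of \eqref{multiplier} are entire in $\xi_1$. Hence \eqref{multiplier} holds for all $\xi$ whenever $0<|y|<\varepsilon$. In particular $P(i\xi_1)\widehat{f_{y_m}}(\xi)$ is bounded on $\R^n$ for large $m$.

It follows that $\scP_A$ is covered by the closed, convex and symmetric sets
\[
\bigl\{\,P\bigm|\sup\nolimits_\xi|P(i\xi_1)\widehat{f_{y_m}}(\xi)|\le l\,\bigr\},\qquad m,l=1,2,\dots
\]
By Baire's theorem one of them is a neighborhood of $0$. Thus for some $m$, $C$ and $h$ the supremum is at most $C\|P\|_h$ for all $P$. Taking $P=\lambda^k$, we get
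\[
|\xi_1^k\,\widehat{f_{y_m}}(\xi)|\le Ch^kA_k\qquad\text{for all }k\text{ and }\xi .
\]
Choose $\xi'$ so that the partial Fourier transform $g(x_1)=\int f_{y_m}(x_1,x')\,e^{-ix'\cdot\xi'}dx'$ is not identically zero. It has compact support, and Fourier inversion gives $|g^{(k)}|\le C'h^kA_{k+2}$. The Denjoy--Carleman theorem, applied to the sequence $(A_{k+2})$, yields \eqref{nqa}.
\end{proof}

Combining this with Theorem~\ref{thconv}, we have\,:

\begin{corollary}
Let $n\ge2$. The Roumieu ultradistributions of class $\{A\}$ on $\R^n$ admit a local lifting commuting with the derivatives $\partial/\partial x_j$ if and only if the class is non-quasianalytic. In particular, $\scB(\R^n)$ admits local liftings, but none of them commutes with $\partial_1$.
\end{corollary}

The extension maps $E_j$ in the proof of Theorem~\ref{thmain} were chosen algebraically, with no regard to topology. The last result shows that this loss of continuity cannot be avoided.

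\begin{proposition}\label{propcont}
Let $K$ be the closed unit ball in $\R^n$. Let $L$ be a local lifting on $\scB_K$ that is given near $0$ by a linear map to the cocycles on a fixed neighborhood $W$ of $0$. Then $u\mapsto(Lu)_{01}(z)$ is discontinuous for some $z\in W\ssm\R^n$.
\end{proposition}

\begin{proof}
Suppose not. Since the dual of $\scB_K$ is $\scA[K]$, the function $k(z,t)=(L\delta_t)_{01}(z)$ is real analytic in $t\in K$ for each $z$. The closed sets
\[
K_m=\{\,t\in K\mid k(z,t)=0\text{ for all }z\in W\ssm\R^n\text{ with }|z|<1/m\,\}
\]
cover $K\ssm\{0\}$, because $L$ is local. By Baire's theorem some $K_m$ has an interior point, and then $K_m=K$ by analyticity. Hence $L\delta_0$ vanishes near $0$ and cannot represent $\delta_0$.
\end{proof}

\end{document}
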